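\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\LL}{\mathrm{LL}}

\title{The Complexified Dual Braid Complex is not $\cat(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex that Brady and McCammond conjecture to be $\cat(0)$ for every braid group is the real part of a piecewise Euclidean K\"ahler space: the space of polynomials of degree $n$, metrized by their critical values. This space satisfies the link condition in codimension two, and if it were $\cat(0)$, the conjecture would follow. We show that it is $\cat(0)$ only for $n\le 3$, and we determine exactly which of its points have a $\cat(0)$ neighborhood. The conjecture itself is not decided here.
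\end{abstract}

\maketitle

\section{Introduction}

Two conjectures predict non-positive curvature for complexes attached to braid groups. Charney and Davis \cite{CD} conjectured that the Deligne complex of any Artin group is $\cat(0)$ under the Moussong metric. Its spherical links were shown to be $\cat(1)$ in type $A_3$ by Charney \cite{Cha} and in type $B_3$ by Goldman and Herron \cite{GH}. Brady and McCammond \cite{BM} conjectured that the orthoscheme complex of the lattice $NC_n$ of noncrossing partitions is $\cat(0)$. This would make the dual braid complex locally $\cat(0)$, and the $n$-strand braid group a $\cat(0)$ group. Proofs have appeared for $n\le 7$ \cite{BM,HKS,Jeo}, and the general case is recorded as open in \cite{DR}. There is now an Artin group known not to be $\cat(0)$ \cite{OAI}, but it is not a braid group.

Each of these complexes is the real part of a complex space. For the Deligne complex, this is the completed universal cover of the complement of the mirrors. Allcock \cite{All} conjectured that this larger space is also $\cat(0)$; see \cite{PP} for recent work on the braid case. For $NC_n$, the larger space is the space $\Pol_n$ of monic centered polynomials of degree $n$, in which a path is measured by the motion of its critical values. Dougherty and McCammond \cite{DM} identify the orthoscheme complex of $NC_n$ with the set of polynomials whose critical values lie in a real interval. Projecting the critical values onto that interval is a $1$-Lipschitz retraction. So if $\Pol_n$ were $\cat(0)$, the conjecture of Brady and McCammond would hold for $n$ strands.

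This route is attractive because it makes K\"ahler geometry available, and because the first test succeeds: $\Pol_n$ is flat away from a complex hypersurface, along which the cone angle is $3\pi$. Our main theorem shows that the route fails at the next opportunity. The \emph{multiplicity} of a critical point of $p$ means its multiplicity as a root of $p'$.

\begin{thm}\label{thm:main}
The space $\Pol_n$ is $\cat(0)$ if and only if $n\le3$. More precisely, a polynomial $p\in\Pol_n$ has a $\cat(0)$ neighborhood if and only if each of its critical points has multiplicity at most $2$.
\end{thm}

The polynomials with distinct roots form the space $\Conf_n$ of centered configurations of $n$ points in the plane, whose fundamental group is the braid group. Measuring paths by the logarithms of the critical values gives the \emph{logarithmic metric} on $\Conf_n$. Up to scale, the dual braid complex is the subspace on which all critical values have modulus one \cite{DM}.

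\begin{thm}\label{thm:conf}
The logarithmic metric on $\Conf_n$ is locally $\cat(0)$ if and only if $n\le 3$.
\end{thm}

One might hope to repair the metric $d$ of $\Pol_n$ by smoothing its singularities or by perturbing it. Neither works. Below, $\|p\|$ is the Euclidean norm of the list of critical values of $p$, and $\rho$ is the isometry induced by rotating the variable through the angle $-2\pi/(n+1)$.

\begin{thm}\label{thm:robust}
Let $n\ge 4$, and let $d'$ be a $\cat(0)$ metric on $\Pol_n$.
\begin{enumerate}
\item The quantity $R^{-1}\sup\{|d'(p,q)-d(p,q)| : \|p\|,\|q\|\le R\}$ does not tend to $0$ as $R\to\infty$.
\item If $d'$ is $\rho$-invariant and $d\le d'\le Kd$, then
\[
K^2\ \ge\ \frac{2(n-1)^2}{n^2+1}\ >\ 1 .
\]
\end{enumerate}
\end{thm}

These results fall short of the question that motivates them, since they neither prove nor disprove that braid groups are $\cat(0)$. They show that the analogue of Allcock's conjecture is false for the dual Garside structure, so a proof of the conjecture of Brady and McCammond must use the real structure. The closest earlier negative results are the short loops found in \cite{BM} in the real complexes of types $D_4$ and $F_4$. The obstruction here is of a different kind: it occurs in type $A$, and for $4\le n\le 7$ it occurs although the real complex is $\cat(0)$.

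As in \cite{Cha,GH}, everything turns on loops of length less than $2\pi$ in a link. We do not need to show that our loop is a geodesic, because a symmetry keeps it from shrinking. Section \ref{sec:crit} gives the criterion, a form of the classical circumcenter argument. Section \ref{sec:back} recalls the metric on $\Pol_n$, and Section \ref{sec:local} describes its local structure. Section \ref{sec:loop} constructs the loop and proves the theorems.

\section{A criterion in terms of symmetric loops}\label{sec:crit}

\begin{lem}\label{lem:hemi}
In a $\cat(1)$ space, a loop of length $L<2\pi$ lies in a closed ball of radius $L/4$.
\end{lem}

\begin{proof}
Choose points $x,y$ that divide the loop into two arcs of length $L/2$. Put $c=d(x,y)\le L/2<\pi$, and let $m$ be the midpoint of $[x,y]$. For $z$ on the loop, put $a=d(z,x)$ and $b=d(z,y)$. Then $a+b\le L/2$ and $|a-b|\le c$. The triangle $xyz$ has perimeter less than $2\pi$, so comparison with the unit sphere gives
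\[
\cos d(z,m)\ \ge\ \frac{\cos a+\cos b}{2\cos (c/2)}
=\frac{\cos\frac{a+b}{2}\,\cos\frac{a-b}{2}}{\cos(c/2)}\ \ge\ \cos\frac L4 . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:crit}
Let $X$ be a complete $\cat(0)$ space, and let $\rho$ be an isometry of $X$ with exactly one fixed point $o$. Suppose $\gamma$ is a loop whose image is $\rho$-invariant and lies at distance at least $r>0$ from $o$. Then $\ell(\gamma)\ge 2\pi r$.
\end{prop}

\begin{proof}
The image of $\gamma$ has a unique circumcenter \cite[II.2.7]{BH}. This point is fixed by $\rho$, so it is $o$.

Suppose $\ell(\gamma)<2\pi r$. The completed space of directions $\Sigma$ at $o$ is $\cat(1)$ \cite[II.3.19]{BH}. Let $x,y$ lie on $\gamma$, and let $\varphi$ be their comparison angle at $o$. The law of cosines gives $d(x,y)\ge 2r\sin(\varphi/2)$, and $\angle_o(x,y)\le\varphi$. Hence $\gamma$ projects to a loop in $\Sigma$ of length at most $\ell(\gamma)/r<2\pi$.

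By Lemma \ref{lem:hemi}, the projected loop lies in a ball of radius less than $\pi/2$. Directions of geodesics are dense in $\Sigma$. So some geodesic $c$ starting at $o$ makes an angle less than $\pi/2$ with $[o,x]$ for every $x$ on $\gamma$. By the first variation formula \cite[II.3.6]{BH}, the open sets
\[
U_\tau=\{x\in\gamma : d(c(\tau),x)<d(o,x)\},\qquad \tau>0,
\]
cover $\gamma$. Distance is convex along $c$, so these sets grow as $\tau$ decreases. By compactness, one of them is all of $\gamma$. Then $\gamma$ lies in a ball about $c(\tau)$ of radius less than $\max_{x\in\gamma} d(o,x)$, contradicting that $o$ is the circumcenter.
\end{proof}

\section{Background on polynomials and their critical values}\label{sec:back}

For $n\ge2$, let $\Pol_n$ be the space of complex polynomials
\[
p(z)=z^n+a_2z^{n-2}+a_3z^{n-3}+\dots+a_n .
\]
The \emph{Lyashko--Looijenga map} $\LL:\Pol_n\to\C^{n-1}/S_{n-1}$ sends $p$ to the multiset of its $n-1$ critical values. We use the following classical result.

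\begin{prop}[{\cite{Loo}, \cite[Ch.~5]{LZ}}]\label{prop:LL}
The map $\LL$ is a finite branched covering. It is an unbranched covering over the set of multisets whose $n-1$ elements are distinct.
\end{prop}

Call a path $p_t$ in $\Pol_n$ \emph{admissible} if its critical points can be listed as continuous functions $z_j(t)$ such that the critical values $v_j(t)=p_t(z_j(t))$ are piecewise $C^1$. Its length is
\[
\int\Big(\sum_j|v_j'(t)|^2\Big)^{1/2}dt ,
\]
and $d$ is the resulting path metric. This is the stratified Euclidean metric of \cite{DM}. It is piecewise Euclidean, with finitely many cells obtained by ordering the real parts and the imaginary parts of the critical values. In particular it is complete and geodesic, and it induces the usual topology.

A polynomial has distinct roots exactly when $0$ is not a critical value. The logarithmic metric on $\Conf_n\subset\Pol_n$ is defined in the same way, with $v_j'/v_j$ in place of $v_j'$.

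Adding a constant to every polynomial is an isometry of $\Pol_n$. The group $\C^*$ acts on $\Pol_n$ by
\[
(\lambda\cdot p)(z)=\lambda^n p(z/\lambda).
\]
This multiplies $a_k$ by $\lambda^k$, each critical value by $\lambda^n$, and all distances by $|\lambda|^n$. The function $\|p\|=(\sum_j|v_j|^2)^{1/2}$ is $1$-Lipschitz, and the path $t\mapsto t^{1/n}\cdot p$, $0\le t\le 1$, has length $\|p\|$. Therefore
\[
d(z^n,p)=\|p\| .
\]

Define $\rho(p)=e^{-2\pi i/(n+1)}\cdot p$. None of $2,\dots,n$ is divisible by $n+1$, so $\rho$ is an isometry whose only fixed point is $z^n$.

\section{Local geometry of $\Pol_n$ and $\Conf_n$}\label{sec:local}

\begin{lem}\label{lem:small}
The spaces $\Pol_2$ and $\Pol_3$ are $\cat(0)$.
\end{lem}

\begin{proof}
The space $\Pol_2=\{z^2+c\}$ is a Euclidean plane. The critical values of $z^3-3bz+c$ are $c\pm2b^{3/2}$, so the metric on $\Pol_3$ is $2|dc|^2+18|b|\,|db|^2$. This is the product of a plane and a Euclidean cone of angle $3\pi$.
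\end{proof}

\begin{lem}\label{lem:product}
Suppose the distinct critical points of $p\in\Pol_n$ have multiplicities $k_1,\dots,k_s$. Then a small ball about $p$ is isometric to a ball about $(w^{k_1+1},\dots,w^{k_s+1})$ in
\[
\Pol_{k_1+1}\times\dots\times\Pol_{k_s+1}.
\]
If $p\in\Conf_n$, the same holds for the logarithmic metric.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_s$ be the critical points. For $q$ near $p$, put $F_q=q$ in the first case. In the second case, put $F_q=\log q$, choosing a branch near each $c_i$. In both cases $F_q$ and $q$ have the same critical points, with the same multiplicities.

The family $\Pol_{k+1}$ is a versal unfolding of $w^{k+1}$ \cite[\S8]{AGV}. So for each $i$ there are a local coordinate $z=\phi_i(q,w)$ near $c_i$ and a polynomial $\Psi_i(q)\in\Pol_{k_i+1}$, both holomorphic in $q$, such that $\phi_i(p,0)=c_i$ and
\[
F_q(\phi_i(q,w))=\Psi_i(q)(w),\qquad \Psi_i(p)=w^{k_i+1}+F_p(c_i).
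\]

We claim that $\Psi=(\Psi_1,\dots,\Psi_s)$ is a local biholomorphism at $p$. Its source and target both have dimension $n-1=\sum k_i$, so it suffices to show that $d\Psi$ is injective. Let $\dot p$ be a tangent vector, that is, a polynomial of degree at most $n-2$. Differentiating the displayed identity gives
\[
d\Psi_i(\dot p)\equiv \dot F\circ\phi_i(p,\cdot)\pmod{w^{k_i}},
\]
where $\dot F$ is $\dot p$ or $\dot p/p$. If $d\Psi(\dot p)=0$, then $\dot p$ vanishes to order at least $k_i$ at every $c_i$. It then has at least $n-1$ zeros, so $\dot p=0$.

The critical points of $F_q$ near $c_i$ correspond to those of $\Psi_i(q)$, with the same critical values. Hence $\Psi$ preserves admissible paths and their lengths, and it restricts to an isometry between small balls. Subtracting the constants $F_p(c_i)$ completes the proof.
\end{proof}

\section{A short symmetric loop}\label{sec:loop}

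In this section $n\ge4$. Put $m=n-1$ and $\zeta=e^{2\pi i/m}$, and let $D\subset\C$ be the open unit disk.

\subsection{Critical values on an ellipse}

The critical values of $z^n-bz$ are the numbers $-(m/n)bz$ with $z^m=b/n$. Choose $b$ so that they are the $m$-th roots of unity, and call the resulting polynomial $p_0$. The coefficient of $z$ has weight $m$, so $\zeta\cdot p_0=p_0$.

\begin{lem}\label{lem:disk}
There is a continuous map $P:D\to\Pol_n$ such that $P(w)$ has critical values
\[
\zeta^j+w\zeta^{-j},\qquad j\in\mathbb Z/m,
\]
and such that $P(\zeta^{-2}w)=\zeta^{-1}\cdot P(w)$ for all $w\in D$.
\end{lem}

\begin{proof}
The difference of the $j$-th and $k$-th values is $(\zeta^j-\zeta^k)(1-w\zeta^{-j-k})$. So the $m$ values are distinct for every $w\in D$. Since $D$ is simply connected, Proposition \ref{prop:LL} shows that this family of multisets has a unique continuous lift $P$ with $P(0)=p_0$.

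Because $\zeta^n=\zeta$, the polynomial $\zeta\cdot P(\zeta^{-2}w)$ has critical values
\[
\zeta\,(\zeta^j+\zeta^{-2}w\zeta^{-j})=\zeta^{j+1}+w\zeta^{-(j+1)}.
\]
It equals $p_0$ when $w=0$. By uniqueness of the lift, it equals $P(w)$.
\end{proof}

\subsection{The loop}

For $0<a<1$ and $\theta\in\mathbb R$, define
\[
\gamma_a(\theta)=e^{i\theta/m}\cdot P\big(a\,e^{-i(m+2)\theta/m}\big).
\]

\begin{prop}\label{prop:loop}
The path $\gamma_a$ has period $2\pi$, and its image is $\rho$-invariant. It lies at constant distance $r_a=\sqrt{m(1+a^2)}$ from $z^n$, and over one period
\[
\frac{\ell(\gamma_a)}{2\pi r_a}=\sqrt{\frac{n^2+a^2}{(n-1)^2(1+a^2)}} .
\]
This ratio is less than $1$ when $a$ is close to $1$.
\end{prop}

\begin{proof}
Increasing $\theta$ by $2\pi$ multiplies the scalar $e^{i\theta/m}$ by $\zeta$ and the argument of $P$ by $\zeta^{-2}$. By Lemma \ref{lem:disk} these changes cancel, so $\gamma_a$ has period $2\pi$.

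Increasing $\theta$ by $4\pi/(m+2)$ also multiplies the argument of $P$ by $\zeta^{-2}$. Therefore $\gamma_a(\theta+4\pi/(m+2))=\lambda\cdot\gamma_a(\theta)$, where
\[
\lambda=\exp\Big(\frac{4\pi i}{m(m+2)}-\frac{2\pi i}{m}\Big)=\exp\Big(-\frac{2\pi i}{m+2}\Big).
\]
Since $m+2=n+1$, this says that $\rho$ carries the loop to itself.

Since $n-(m+2)=-1$, the critical values of $\gamma_a(\theta)$ are
\[
v_j(\theta)=e^{in\theta/m}\,\zeta^j+a\,e^{-i\theta/m}\,\zeta^{-j}.
\]
They are distinct, so the critical points are simple and the path is admissible. As $m\ge3$, the vectors $(\zeta^j)_j$ and $(\zeta^{-j})_j$ are orthogonal in $\C^m$, each of squared norm $m$. Thus
\[
\sum_j|v_j|^2=m(1+a^2),\qquad \sum_j|v_j'|^2=m\cdot\frac{n^2+a^2}{m^2},
\]
which gives the radius and the length.

The ratio is less than $1$ exactly when
\[
a^2>\frac{2n-1}{n(n-2)}.
\]
The right side equals $7/8$ for $n=4$ and decreases with $n$.
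\end{proof}

\begin{prop}\label{prop:apex}
For $n\ge4$, no ball about $z^n$ in $\Pol_n$ is $\cat(0)$.
\end{prop}

\begin{proof}
Otherwise, a small closed ball $B$ about $z^n$ is a complete $\cat(0)$ space. The isometry $\rho$ preserves $B$ and fixes only its center. Choose $a$ with $\ell(\gamma_a)<2\pi r_a$. For small $t>0$, the loop $t\cdot\gamma_a$ lies in $B$ and is $\rho$-invariant. It has length $t^n\ell(\gamma_a)$ and lies at distance $t^nr_a$ from the center. This contradicts Proposition \ref{prop:crit}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:small} and Proposition \ref{prop:apex}.

For the second, apply Lemma \ref{lem:product} at $p$. If every $k_i\le2$, then each factor is $\cat(0)$, so the product and its balls are $\cat(0)$.

Suppose instead that some $k_i\ge3$ and that a ball about the base point of the product is $\cat(0)$. The slice through the base point parallel to $\Pol_{k_i+1}$ is convex in the product. Its intersection with the ball is therefore a $\cat(0)$ ball about $w^{k_i+1}$ in $\Pol_{k_i+1}$. This contradicts Proposition \ref{prop:apex}.
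\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
By Lemma \ref{lem:product}, the preceding argument applies to the logarithmic metric. For $n\le3$, every critical point has multiplicity at most $2$. For $n\ge4$, the polynomial $z^n-1\in\Conf_n$ has a critical point of multiplicity $n-1\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
(1) If the quantity tended to $0$, then for all $p$ and $q$ we would have
\[
d(p,q)=\lim_{t\to\infty}t^{-n}\,d'(t\cdot p,\,t\cdot q).
\]
The $\cat(0)$ four-point condition passes to such limits, and a complete geodesic space satisfying it is $\cat(0)$ \cite[II.1.11, II.3.9]{BH}. This contradicts Theorem \ref{thm:main}.

(2) The metric $d'$ is bi-Lipschitz to $d$, so it is complete. In this metric, $\gamma_a$ has length at most $K\ell(\gamma_a)$ and lies at distance at least $r_a$ from $z^n$. Proposition \ref{prop:crit} gives $K\ell(\gamma_a)\ge2\pi r_a$. Letting $a\to1$ in Proposition \ref{prop:loop} gives the stated bound. It exceeds $1$ because $n^2-4n+1>0$ for $n\ge4$.
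\end{proof}

\begin{thebibliography}{99}

\bibitem{All} D. Allcock, \emph{Completions, branched covers, Artin groups and singularity theory}, Duke Math. J. \textbf{162} (2013).

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{BM} T. Brady and J. McCammond, \emph{Braids, posets and orthoschemes}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Cha} R. Charney, \emph{The Deligne complex for the four-strand braid group}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{CD} R. Charney and M. W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{DM} M. Dougherty and J. McCammond, \emph{Geometric combinatorics of polynomials II: Polynomials and cell structures}, preprint, 2024.

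\bibitem{DR} M. Dougherty and G. Root, \emph{Noncrossing partitions from hull configurations}, arXiv:2604.14458.

\bibitem{GH} K. Goldman and A. Herron, \emph{The Deligne complex for the $B_3$ Artin group}, arXiv:2503.15820.

\bibitem{HKS} T. Haettel, D. Kielak, and P. Schwer, \emph{The 6-strand braid group is $\cat(0)$}, Geom. Dedicata \textbf{182} (2016).

\bibitem{Jeo} S. Jeong, \emph{The seven-strand braid group is $\cat(0)$}, Manuscripta Math. (2023).

\bibitem{LZ} S. K. Lando and A. K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{Loo} E. Looijenga, \emph{The complement of the bifurcation variety of a simple singularity}, Invent. Math. \textbf{23} (1974).

\bibitem{OAI} OpenAI, \emph{An Artin group with no geometric $\cat(0)$ action}, preprint, 2026, github.com/openai/math.

\bibitem{PP} D. Panov and A. Petrunin, \emph{Braid spaces have no geodesic loops}, arXiv:2610.27437.

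\end{thebibliography}

\end{document}
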